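\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\one}{\mathbf 1}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\eps}{\varepsilon}

\title{Parisian ruin probability for general L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Parisian ruin probability with a fixed delay $r$ for an arbitrary real-valued L\'evy process, over both an infinite and a finite horizon. The infinite-horizon formula is built from the potential measure and from the path on $[0,r]$. When the mean is finite and the potential density is bounded, it is a ratio of two Fredholm determinants, which collapses to the formula of Loeffen, Czarna and Palmowski if there are no positive jumps. The finite-horizon formula is a finite sum. We also prove that the expression of Loeffen, Czarna and Palmowski is a lower bound for every non-monotone L\'evy process with finite positive mean, and that it is attained only in the spectrally negative case.

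\medskip
\noindent\emph{Keywords:} Fredholm determinant; Kendall's identity; L\'evy process; Parisian ruin; ruin probability; two-sided jumps.
\end{abstract}

\section{Introduction}

Let $X=\{X_t,t\geq0\}$ be a real-valued L\'evy process with c\`adl\`ag paths. We put no restriction on its jumps, and we allow compound Poisson and lattice processes. The law of the process started from $x$ is $\PP_x$, with expectation $\EE_x$, and the subscript is dropped when $x=0$. We write $\oX_t$ and $\uX_t$ for the supremum and infimum of $X$ over $[0,t]$, and $v^\pm=\max(\pm v,0)$. Our general references are \cite{bertoin,kyprianou}.

Fix a delay $r>0$. The Parisian ruin time is
\[
\kappa_r=\inf\{t>r: t-g_t>r\},\qquad g_t=\sup\{0\leq s\leq t: X_s\geq0\},
\]
where $\inf\varnothing=\infty$ and $\sup\varnothing=0$. Thus a company with surplus $X$ is ruined once a single spell of deficit has outlasted $r$. Times of this kind come from the work of Chesney \emph{et al.}~\cite{cjy} on options, and were brought into risk theory by Dassios and Wu~\cite{dw}. Following Czarna and Palmowski~\cite{cp}, Loeffen \emph{et al.}~\cite{lcp} proved that if $X$ is spectrally negative with scale function $W$ and $\EE[X_1]>0$, then
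\begin{equation}\label{lcp}
\PP_x(\kappa_r<\infty)=1-\EE[X_1]\,\frac{\int_0^\infty W(x+z)\,z\,\PP(X_r\in\dd z)}{\int_0^\infty z\,\PP(X_r\in\dd z)},\qquad x\in\RR.
\end{equation}

Formula \eqref{lcp} has been extended to the Laplace transform of the ruin time and the deficit~\cite{lps}, to refracted processes~\cite{lcr}, to Markov additive processes~\cite{zd} and to deficit-dependent delays~\cite{nb}. It has been revisited through excursion theory in~\cite{lz} and by counting negative excursions in~\cite{lp}. All of this work excludes positive jumps, while Yang \emph{et al.}~\cite{ysl} treat the dual model, which excludes negative ones. For Brownian motion, Dassios and Lim~\cite{dl} expressed the density of $\kappa_r$ as a finite sum.

Much less is known when $X$ jumps in both directions. Parisian options have been priced for jump diffusions with double-exponential~\cite{akz} and hyper-exponential~\cite{cv} jumps. Zhang and Li~\cite{zl} solved the problem for finite Markov chains and used this to approximate general Markov processes. The identities of Albrecher and Ivanovs~\cite{ai} hold for general L\'evy processes, but they concern Poisson observation, which corresponds to exponential delays. To our knowledge, no exact formula with a fixed delay has been given for a general L\'evy process. There are two obstacles: a negative excursion may end anywhere in $[0,\infty)$, so that the process does not regenerate, and there may be infinitely many such excursions in finite time.

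We remove the assumption on the jumps altogether. To state the result, put
\[
\tau_a=\inf\{t\geq0:X_t\geq a\},\qquad O_a=X_{\tau_a}-a,\qquad U(\dd v)=\int_0^\infty\PP(X_t\in\dd v)\,\dd t,
\]
and define a measure $M_r$ on $Q=[0,\infty)^2$ by
\begin{equation}\label{defM}
\int_Q f(y,z)\,M_r(\dd y,\dd z)=\frac1r\,\EE\biggl[\one_{\{X_r>0\}}\int_{\oX_r-X_r}^{\oX_r}f(O_a,X_r-O_a)\,\dd a\biggr].
\end{equation}
For $\oX_r-X_r<a<\oX_r$ we have $\tau_a\leq r$ and $0\leq O_a<X_r$, so only the path on $[0,r]$ is involved. Clearly
\begin{equation}\label{sum}
\int_Q f(y+z)\,M_r(\dd y,\dd z)=\frac1r\,\EE[X_r^+f(X_r)].
\end{equation}
In particular $M_r$ is finite on bounded sets, and without positive jumps it equals $\delta_0(\dd y)\,\frac zr\,\PP(X_r\in\dd z)$. When $X$ drifts to $+\infty$ we define a kernel by
\begin{equation}\label{defG}
G(x,\dd y)=\lim_{\eps\downarrow0}\frac1\eps\int_{z\geq0}U\bigl([-x-z-\eps,-x-z)\bigr)\,M_r(\dd y,\dd z),\qquad x\in\RR,
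\end{equation}
and write $Gf(x)=\int f(y)\,G(x,\dd y)$. We shall see that the limit exists weakly for every $x$, and that $G1$ is bounded.

If $U$ has a bounded density, then it has a left-continuous one (see Section~\ref{prelim}), which we call $u$. This is the case, for instance, when $X$ has a Gaussian component, or has bounded variation and non-zero drift. If also $0<\EE[X_1]<\infty$, we set
\begin{equation}\label{defW}
W(x)=\frac1{\EE[X_1]}-u(-x),\quad x\in\RR,\qquad W(\infty)=\frac1{\EE[X_1]}.
\end{equation}
For a spectrally negative process this is the usual scale function.

A process that is not identically zero and does not drift to $+\infty$ passes below every level $-b$. Its Parisian ruin probability is then at least $\PP(\oX_{2r}<b)$ for every $b$, and so equals one. The first theorem therefore covers every non-trivial case.

\begin{theorem}\label{main}
Let $X$ be any L\'evy process that drifts to $+\infty$.
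\begin{enumerate}
\item[\rm(i)] The function $h(x)=\PP_x(\kappa_r=\infty)$ is the unique bounded Borel solution of $h+Gh=1$ on $\RR$, and for every $x\in\RR$,
\begin{equation}\label{series}
\PP_x(\kappa_r<\infty)=1-\int_0^\infty\ee^{-s}\sum_{n=0}^\infty\frac{(-s)^n}{n!}\,G^n1(x)\,\dd s.
\end{equation}
The series converges absolutely, and the integrand is at most $\ee^{-s/2}$ in modulus.
\item[\rm(ii)] If $0<\EE[X_1]<\infty$ and $U$ has a bounded density, then for every $x\in\RR$,
\begin{equation}\label{ratio}
\PP_x(\kappa_r<\infty)=1-\frac{D(x)}{D(\infty)},
\end{equation}
where, for $x\in\RR\cup\{\infty\}$,
\begin{equation}\label{defD}
D(x)=1+\sum_{n=1}^\infty\frac1{n!}\int_{Q^n}\det\bigl[W(x+z_j)-W(y_i+z_j)\bigr]_{i,j=1}^n\prod_{i=1}^nM_r(\dd y_i,\dd z_i).
\end{equation}
This series converges absolutely, and $D(\infty)\neq0$.
\end{enumerate}
\end{theorem}

Without positive jumps all the $y_i$ vanish and the rows of each determinant coincide. The series \eqref{defD} then stops at $n=1$, and \eqref{ratio} becomes \eqref{lcp}. We prove the determinantal form only under the assumptions in (ii), whereas \eqref{series} needs no moments and no regularity.

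Over a finite horizon there is no hypothesis at all, and the formula has finitely many terms. Define
\begin{equation}\label{defGamma}
\Gamma(x;\dd s,\dd y)=\lim_{\eps\downarrow0}\frac1\eps\int_{z\geq0}\PP(-\eps\leq x+z+X_s<0)\,M_r(\dd y,\dd z)\,\dd s.
\end{equation}
This limit turns out to exist vaguely on $[0,\infty)^2$ for every $x$. For bounded Borel $F$ on $[0,\infty)\times\RR$ put
\[
\Gamma F(t,x)=\int \one_{\{s\leq t-r\}}F(t-r-s,y)\,\Gamma(x;\dd s,\dd y).
\]

\begin{theorem}\label{finite}
Let $X$ be any L\'evy process and $f$ a bounded Borel function. Put
\[
F(t,x)=\begin{cases}\EE_x[f(X_t)],&0\leq t\leq r,\\[2pt]
\EE_x\bigl[f(X_t);\ \sup_{t-r\leq s\leq t}X_s\geq0\bigr],&t>r.\end{cases}
\]
Then for all $t>0$ and $x\in\RR$,
\begin{equation}\label{finitesum}
\EE_x[f(X_t);\ \kappa_r\geq t]=\sum_{0\leq n<t/r}(-1)^n\,\Gamma^nF(t,x).
\end{equation}
If $f\geq0$, the partial sums are alternately upper and lower bounds.
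\end{theorem}

Finally, we describe what becomes of \eqref{lcp} itself. Let $\Psi(x)=\PP_x(\uX_\infty<0)$ be the classical ruin probability. In the spectrally negative case $\Psi=1-\EE[X_1]W$, so the right-hand side of \eqref{lcp} is $\EE[X_r^+\Psi(x+X_r)]/\EE[X_r^+]$. This expression also makes sense in the presence of positive jumps.

\begin{theorem}\label{bound}
Let $X$ be any L\'evy process with non-monotone paths and $0<\EE[X_1]<\infty$. Then
\begin{equation}\label{ineq}
\PP_x(\kappa_r<\infty)\geq\frac{\EE[X_r^+\,\Psi(x+X_r)]}{\EE[X_r^+]},\qquad x\in\RR.
\end{equation}
If $X$ has no positive jumps, equality holds for every $x$. Otherwise the inequality is strict for every $x$.
\end{theorem}

The method is to count all the negative excursions longer than $r$, including those that come after ruin. The mean measure of their endpoints can be computed for any L\'evy process, and the law of the first of them follows by inclusion--exclusion. Short excursions never enter, so there is no need to distinguish cases according to path variation. Section~\ref{prelim} collects the tools, among them a version of Kendall's identity that includes the overshoot. Sections~\ref{proofs} and~\ref{proofbound} contain the proofs, and Section~\ref{examples} works out three classes of examples.

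\section{Preliminaries}\label{prelim}

An \emph{excursion interval} is a maximal open interval $(g,d)\subset(0,\infty)$ on which $X<0$. By right-continuity, $X_d\geq0$ if $d<\infty$, and these intervals cover all but countably many of the times at which $X<0$. We call $(g,d)$ \emph{long} if $d-g>r$. Then $t-g_t>r$ exactly when $t\in(g+r,d)$ for some long interval, and $\kappa_r=g+r$ for the first long interval.

The finite right endpoints $d_1<d_2<\cdots$ of the long intervals are the \emph{recovery times}. Let $N$ be their number, let $N_t$ be their number in $[0,t]$, and put $d_i=\infty$ for $i>N$. They are stopping times, since $d_1=\inf\{t\geq\kappa_r:X_t\geq0\}$ and the recovery times of the path shifted by $d_i$ are $d_{i+1}-d_i,\ d_{i+2}-d_i,\dots$. Also $d_i>ir$.

For $s,\eps\geq0$ let $T_s^\eps=\inf\{t\geq s:X_t\geq-\eps\}$ and $T_s=T_s^0$. If $\eps_k\downarrow0$, then $\PP_x$-almost surely
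\begin{equation}\label{qlc}
T_s^{\eps_k}\uparrow T_s,\qquad\text{and}\qquad X_{T_s^{\eps_k}}\to X_{T_s}\quad\text{on }\{T_s<\infty\}.
\end{equation}
Indeed, the times increase to some $T\leq T_s$. On $\{T<\infty\}$ the positions converge to $X_T$ by quasi-left-continuity (\cite{bertoin}, Proposition I.7). Hence $X_T\geq0$ and $T=T_s$.

We next justify the choice of $u$. Let $X$ be transient, and let $p(v)$ be the probability that $X_t=v$ for some $t>0$. We use the following results of Kesten and Bretagnolle; see \cite{bretagnolle} and \cite{bertoin}, Section II.5. If $U$ has a bounded density, then $cp$ is a density of $U$ for some constant $c$. Moreover, either $0$ is regular for itself, or $X$ has bounded variation and non-zero drift. In both cases $p(v)\to1$ as $v\to0$ from at least one side. Together with the inequality $p(v+w)\geq p(v)p(w)$, given by the strong Markov property, this shows that the upper and lower left limits of $p$ agree at every point. So $u(v)=cp(v-)$ is a left-continuous density.

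For a finite measure $M$ on $Q$ and bounded Borel functions $k,l$ on $Q\times Q$, put
\[
\Delta(k)=1+\sum_{n\geq1}\frac1{n!}\int_{Q^n}\det[k(\xi_i,\xi_j)]_{i,j=1}^n\prod_{i=1}^nM(\dd\xi_i),\qquad
(k\star l)(\xi,\xi')=\int_Q k(\xi,\zeta)\,l(\zeta,\xi')\,M(\dd\zeta).
\]
By Hadamard's inequality the $n$th term is at most $n^{n/2}(\|k\|_\infty M(Q))^n/n!$ in modulus. Fredholm's multiplication formula (\cite{agz}, Section 3.4) states that
\begin{equation}\label{mult}
\Delta(k+l+k\star l)=\Delta(k)\Delta(l).
\end{equation}

The first lemma explains the measure $M_r$. Without positive jumps it is Kendall's identity (\cite{bertoin}, Corollary VII.3). The proof exchanges two pieces of the path, which is the classical idea behind the ballot theorem; compare \cite{cm}. Related identities for general L\'evy processes, in terms of local time at the supremum, are given in \cite{ac,acd}.

\begin{lemma}\label{kendall}
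For any L\'evy process, as measures in $r>0$, $y\geq0$ and $z>0$,
\begin{equation}\label{kendalleq}
\PP(\tau_z\in\dd r,\ O_z\in\dd y)\,\dd z=M_r(\dd y,\dd z)\,\dd r.
\end{equation}
Moreover, $r\mapsto\int f\,\dd M_r$ is continuous on $(0,\infty)$ for every continuous $f$ with compact support in $Q$.
\end{lemma}

\begin{proof}
Let $f\geq0$ be a Borel function of $(r,y,z)$. With primes referring to an independent copy of $X$, set
\[
J=\int_0^\infty\!\!\int_0^\infty\EE\bigl[f(s+\tau_a',O_a',a+X_s);\ a>\oX_s-X_s,\ \tau'_a<\infty\bigr]\,\dd a\,\dd s.
\]
Except for the single value $z=\oX_s$, the condition $s<\tau_z$ is equivalent to $z>\oX_s$. Write $\tau_z=\int_0^\infty\one_{\{s<\tau_z\}}\dd s$, apply the Markov property at time $s$ and substitute $a=z-X_s$. This gives
\[
\int_0^\infty\EE[\tau_zf(\tau_z,O_z,z);\ \tau_z<\infty]\,\dd z=J.
\]
On the other hand, by \eqref{defM} and Tonelli's theorem,
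\[
\int_0^\infty r\int_Q f(r,y,z)\,M_r(\dd y,\dd z)\,\dd r
=\int_0^\infty\EE\biggl[\int_{\tau_a}^\infty f(r,O_a,X_r-O_a)\one_{\{a>\oX_r-X_r\}}\,\dd r\biggr]\dd a.
\]
On $\{\tau_a<\infty\}$ put $r=\tau_a+s$ and $Y_s=X_{\tau_a+s}-X_{\tau_a}$. Then $X_r-O_a=a+Y_s$. Also $\oX_r-X_r=\overline Y_s-Y_s$, because $\oX_{\tau_a}=X_{\tau_a}$. By the strong Markov property the last display equals $J$ too, and \eqref{kendalleq} follows.

Now let $f$ be continuous with compact support in $Q$. The random variable under the expectation in \eqref{defM} is bounded by $\|f\|_\infty\sup\{y+z:f(y,z)\neq0\}$. As a function of $r$ it is continuous wherever the path is. Since $X$ has no fixed discontinuities, the second claim follows by bounded convergence.
\end{proof}

The second lemma concerns the stationary overshoot of renewal theory (cf.~\cite{bhs}). We include a proof to make clear that lattice processes need not be excluded.

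\begin{lemma}\label{stationary}
Assume $\mu=\EE[X_1]\in(0,\infty)$. There is a random variable $S\geq0$, independent of $X$, with the following properties under $\PP$. For each $a\geq0$, the overshoot of $S+X$ at its first entrance into $[a,\infty)$ has the law of $S$. Furthermore,
\begin{equation}\label{potS}
\int_0^\infty\PP(S+X_t\in\dd v)\,\dd t=\frac1\mu\Psi(-v)\,\dd v,\qquad v\in\RR.
\end{equation}
If $X$ has no positive jumps, then $S=0$.
\end{lemma}

\begin{proof}
We have $\EE[\tau_a]<\infty$ and $\EE[\tau_a]/a\to1/\mu$ as $a\to\infty$. The upper bound comes from the same statement for the random walk $(X_n)$ (\cite{gut}, Chapter 3), and the lower bound from the strong law and Fatou's lemma.

Let $H$ be the ascending ladder height subordinator, with drift $b$ and L\'evy tail $\overline\Pi$. Its closed range is that of $\oX$. By quasi-left-continuity, $X$ and $H$ therefore have almost surely the same overshoot at any fixed level. Wald's identity shows that $O_1$ is integrable, so $m=\EE[H_1]$ is finite. Let $S$ have the law $m^{-1}(b\,\delta_0(\dd y)+\overline\Pi(y)\,\dd y)$.

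If $\Phi$ is the Laplace exponent of $H$, then $\EE[\ee^{-\theta S}]=\Phi(\theta)/(m\theta)$. Hence the potential measure of $S+H$ has Laplace transform $1/(m\theta)$, and is $m^{-1}$ times Lebesgue measure on $[0,\infty)$. By the compensation formula, the overshoot at $a$ exceeds $y\geq0$ with probability
\[
\PP(S>a+y)+\frac1m\int_0^a\overline\Pi(a+y-v)\,\dd v=\PP(S>y).
\]
This is the first property.

By the first property and the strong Markov property, $a\mapsto\EE[\tau_{a-S}]$ is additive on $[0,\infty)$. It is non-decreasing and asymptotic to $a/\mu$, so it equals $a/\mu$. Consequently the measures $V_q=\int_0^\infty\ee^{-qt}\PP(S+\oX_t\in\cdot)\,\dd t$ increase, as $q\downarrow0$, to $\mu^{-1}$ times Lebesgue measure on $[0,\infty)$.

Let $e_q=e_1/q$, where $e_1$ is an independent standard exponential variable. By the Wiener--Hopf factorization (\cite{kyprianou}, Chapter 6), the law of $X_{e_q}$ is the convolution of the laws of $\oX_{e_q}$ and $\uX_{e_q}$. So for a bounded interval $B$,
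\[
\int_0^\infty\ee^{-qt}\,\PP(S+X_t\in B)\,\dd t=\EE\bigl[V_q(B-\uX_{e_q})\bigr].
\]
Almost surely $\uX_{e_q}=\uX_\infty$ for all small $q$. By bounded convergence the right-hand side tends to $\mu^{-1}\int_B\PP(\uX_\infty<v)\,\dd v$, which proves \eqref{potS}.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{finite}}\label{proofs}

The main task is to show that the limits \eqref{defG} and \eqref{defGamma} exist and are the mean measures of the recoveries. We first do this on average over the starting point, and then remove the average.

\medskip
\noindent\emph{Step 1: an averaged identity.}
We claim that for any L\'evy process, every $r>0$ and every Borel $f\geq0$ on $\RR^4$,
\begin{equation}\label{average}
\begin{split}
&\int_\RR\EE_x\biggl[\sum_{i=1}^Nf\bigl(x,d_i-r,X_{d_i},-X_{(d_i-r)-}\bigr)\biggr]\dd x\\
&\qquad=\int_Q\int_0^\infty\EE[f(-z-X_s,s,y,z)]\,\dd s\,M_r(\dd y,\dd z).
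\end{split}
\end{equation}
Both sides define locally finite measures, so we may take $f$ continuous with compact support. Call the two sides $L(r)$ and $R(r)$, bearing in mind that the recovery times depend on $r$.

A bounded excursion interval $(g,d)$ is long for the delay $r$ exactly when $s=d-r$ belongs to it, and then $d=T_s$. Let $\varphi\geq0$ be Borel, and change variables from $r$ to $s$ in each excursion interval. Since $X_{s-}=X_s$ for all but countably many $s$, we obtain
\begin{align*}
\int_0^\infty\varphi(r)L(r)\,\dd r
&=\int_\RR\int_0^\infty\EE_x\bigl[\varphi(T_s-s)f(x,s,X_{T_s},-X_s);\ X_s<0,\ T_s<\infty\bigr]\,\dd s\,\dd x\\
&=\int_0^\infty\!\!\int_0^\infty\EE\bigl[\varphi(\tau'_z)f(-z-X_s,s,O'_z,z);\ \tau_z'<\infty\bigr]\,\dd z\,\dd s\\
&=\int_0^\infty\varphi(r)R(r)\,\dd r.
\end{align*}
For the second equality we realized $\PP_x$ as the law of $x+X$ under $\PP$, used the Markov property at $s$ and substituted $z=-x-X_s$. The third equality is \eqref{kendalleq}. Thus $L=R$ almost everywhere.

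By Lemma~\ref{kendall}, $R$ is continuous. We check that $L$ is right-continuous. As $r'\downarrow r$, only intervals that are longer than $r$ and end before a fixed time can contribute to $L(r')$, and their number is bounded by a constant. Each of them is eventually longer than $r'$, and $X_{(d-r')-}\to X_{(d-r)-}$. So $L(r')\to L(r)$ by bounded convergence, and \eqref{average} holds for every $r$.

\medskip
\noindent\emph{Step 2: identification of $\Gamma$.}
Let $f$ be continuous with compact support in $[0,\infty)^2$. We show that
\begin{equation}\label{rc}
x\mapsto\EE_x\biggl[\sum_{i=1}^Nf(d_i-r,X_{d_i})\biggr]
\end{equation}
is right-continuous. Work under $\PP_x$, so that $X+\eps$ has law $\PP_{x+\eps}$. Take $\eps_k\downarrow0$ and a path for which \eqref{qlc} holds at every rational $s$. Each long interval of $X+\eps_k$ lies inside a long interval of $X$. Fix a long interval $(g,d)$ of $X$, and a rational $s\in(g,g+r)$ with $s+r<d$.

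Suppose $d<\infty$. For large $k$ we have $T_s^{\eps_k}>\max(s+r,d-r)$, so $T_s^{\eps_k}$ is a recovery time of $X+\eps_k$. The intervals $(g,s)$ and $(T_s^{\eps_k},d)$ are shorter than $r$, so $(g,d)$ contains no other long interval of $X+\eps_k$. By \eqref{qlc}, the time and position of this recovery converge to $(d,X_d)$. If instead $d=\infty$, then any long interval of $X+\eps_k$ inside $(g,d)$ ends no earlier than $T_s^{\eps_k}$, which tends to infinity.

Only finitely many long intervals begin before a given time. Hence the sum in \eqref{rc} for $X+\eps_k$ converges to the sum for $X$. These sums are bounded by a constant, and right-continuity follows.

Now apply \eqref{average} to the function $(x',s,y,z)\mapsto\eps^{-1}\one_{(x,x+\eps]}(x')f(s,y)$. The right-hand side is the integral of $f$ against the measure under the limit in \eqref{defGamma}. The left-hand side is the average of \eqref{rc} over $(x,x+\eps]$. Letting $\eps\downarrow0$, we find that the vague limit exists and that
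\begin{equation}\label{Gammaid}
\Gamma(x;\cdot)=\EE_x\biggl[\sum_{i=1}^N\delta_{(d_i-r,\,X_{d_i})}(\cdot)\biggr],\qquad x\in\RR.
\end{equation}

\medskip
\noindent\emph{Step 3: the finite horizon.}
Let $f$ and $F$ be as in Theorem~\ref{finite}, and put $A_t=\{t-g_t\leq r\}$. This event is certain if $t\leq r$. If $t>r$, then $X$ is almost surely continuous at $t-r$, so up to null sets
\[
A_t=\{T_{t-r}\leq t\}=\Bigl\{\sup_{t-r\leq s\leq t}X_s\geq0\Bigr\},
\]
where the second equality uses \eqref{qlc}. This is the case $n=0$ of the identity
\begin{equation}\label{binom}
\Gamma^nF(t,x)=\EE_x\biggl[\binom{N_t}nf(X_t);\ A_t\biggr].
\end{equation}
Suppose that \eqref{binom} holds for $n$. On $\{d_i\leq t\}$ we have $g_t\geq d_i$, so $A_t$ is the event $A_{t-d_i}$ for the path shifted by $d_i$. By \eqref{Gammaid} and the strong Markov property,
\[
\Gamma^{n+1}F(t,x)=\EE_x\biggl[\sum_{i=1}^{N_t}\Gamma^nF(t-d_i,X_{d_i})\biggr]
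=\EE_x\biggl[\sum_{i=1}^{N_t}\binom{N_t-i}nf(X_t);\ A_t\biggr].
\]
The binomial coefficients add up to $\binom{N_t}{n+1}$, which completes the induction.

If $\kappa_r<t$, then either $t<d_1$, in which case $A_t$ fails, or $N_t\geq1$. If $\kappa_r\geq t$, then $A_t$ holds and $N_t=0$. Hence $\{\kappa_r\geq t\}=A_t\cap\{N_t=0\}$. Since $N_t<t/r$ and $\sum_n(-1)^n\binom{N_t}n=\one_{\{N_t=0\}}$, formula \eqref{finitesum} follows from \eqref{binom}. The statement about partial sums follows from $\sum_{n=0}^k(-1)^n\binom jn=(-1)^k\binom{j-1}k$ for $j\geq1$. This proves Theorem~\ref{finite}.

\medskip
\noindent\emph{Step 4: identification of $G$.}
From now on $X$ drifts to $+\infty$. There are then finitely many long intervals, all bounded, and $h(x)=\PP_x(N=0)$ is non-decreasing in $x$.

We have $h(0)>0$. To see this, choose $\delta>0$ with $\PP(X_r>\delta)>0$, and an integer $j$ with $\Psi(j\delta)<1$. With positive probability the first $j$ increments over periods of length $r$ all exceed $\delta$, and $X$ stays non-negative after time $jr$. On this event there is no long interval. Since $X_{d_n}\geq0$, the strong Markov property now gives
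\begin{equation}\label{tail}
\PP_x(N>n)\leq(1-h(0))^n,\qquad x\in\RR,\ n\geq1.
\end{equation}

Let $f$ be bounded and continuous on $[0,\infty)$. The pathwise argument of Step 2 applies to $\sum_{i=1}^Nf(X_{d_i})$, and \eqref{tail} supplies uniform integrability. So the $\PP_x$-expectation of this sum is right-continuous in $x$. Applying \eqref{average} to $\eps^{-1}\one_{(x,x+\eps]}(x')f(y)$, we conclude that the weak limit \eqref{defG} exists and that
\begin{equation}\label{Gid}
Gf(x)=\EE_x\biggl[\sum_{i=1}^Nf(X_{d_i})\biggr],\qquad x\in\RR.
\end{equation}
This extends to all bounded Borel $f$. In particular $G1(x)=\EE_x[N]$ is bounded and right-continuous.

\medskip
\noindent\emph{Step 5: the series.}
Put $Kf(x)=\EE_x[f(X_{d_1});\,d_1<\infty]$, so that $h=(I-K)1$. By the strong Markov property, \eqref{tail} and \eqref{Gid}, we have $I+G=\sum_{n\geq0}K^n$, with convergence in operator norm on the bounded Borel functions. Therefore
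\begin{equation}\label{inverse}
(I+G)(I-K)=(I-K)(I+G)=I,
\end{equation}
and $h$ is the unique bounded Borel solution of $h+Gh=1$.

The induction of Step 3 gives $G^n1(x)=\EE_x\bigl[\binom Nn\bigr]$. Since $G^n1\leq\|G1\|_\infty^n$, the series in \eqref{series} converges absolutely. Its sum is $\EE_x[\mathcal L_N(s)]$, where $\mathcal L_j(s)=\sum_{n=0}^j\binom jn(-s)^n/n!$ is the $j$th Laguerre polynomial. It is classical that $|\mathcal L_j(s)|\leq\ee^{s/2}$ for $s\geq0$ (\cite{szego}, (7.21.3)), and
\[
\int_0^\infty\ee^{-s}\mathcal L_j(s)\,\dd s=\sum_{n=0}^j(-1)^n\binom jn=\one_{\{j=0\}}.
\]
Fubini's theorem now yields \eqref{series}, and part (i) is proved.

\medskip
\noindent\emph{Step 6: the determinants.}
Under the assumptions of (ii), $M_r$ is finite by \eqref{sum}. Put $u_z(x)=u(-x-z)$. As $u$ is bounded and left-continuous, \eqref{defG} becomes
\begin{equation}\label{Gu}
Gf(x)=\int_Q u_z(x)f(y)\,M_r(\dd y,\dd z),\qquad x\in\RR.
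\end{equation}
We use \eqref{mult} with $M=M_r$. For $\xi=(y,z)$ and $\xi'=(y',z')$ define the bounded kernels
\[
k(\xi,\xi')=u_{z'}(y),\qquad l(\xi,\xi')=-\bigl((I-K)u_{z'}\bigr)(y),\qquad l_x(\xi,\xi')=-h(y)\,u_{z'}(x).
\]
By \eqref{defW}, $D(\infty)=\Delta(k)$. By \eqref{Gu} and \eqref{inverse},
\[
(l+k\star l)(\xi,\xi')=-\bigl((I+G)(I-K)u_{z'}\bigr)(y)=-k(\xi,\xi').
\]
Hence $\Delta(k)\Delta(l)=\Delta(0)=1$, and $D(\infty)\neq0$. In the same way, $(I+G)h=1$ gives
\[
(k+l_x+k\star l_x)(\xi,\xi')=u_{z'}(y)-u_{z'}(x)=W(x+z')-W(y+z').
\]
So $D(x)=\Delta(k)\Delta(l_x)$. The kernel $l_x$ has rank one, and therefore
\[
\Delta(l_x)=1-\int_Q h(y)u_z(x)\,M_r(\dd y,\dd z)=1-Gh(x)=h(x).
\]
Thus $D(x)=D(\infty)h(x)$, which completes the proof of Theorem~\ref{main}. \qed

\section{Proof of Theorem \ref{bound}}\label{proofbound}

Write $\mu=\EE[X_1]$, $\lambda=M_r(Q)=\EE[X_r^+]/r$ and $\nu(x)=\EE_x[N]$. Let $S$ be as in Lemma~\ref{stationary}. For Borel $f\geq0$, \eqref{average} and \eqref{potS} give
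\begin{align*}
\int_\RR f(x)\,\EE[\nu(x+S)]\,\dd x&=\int_Q\int_0^\infty\EE[f(-z-X_s-S)]\,\dd s\,M_r(\dd y,\dd z)\\
&=\frac1\mu\int_\RR f(x)\int_Q\Psi(x+z)\,M_r(\dd y,\dd z)\,\dd x.
\end{align*}
Both $\nu$ and $\Psi$ are bounded and right-continuous. Hence, for every $x\in\RR$,
\begin{equation}\label{nuS}
\EE[\nu(x+S)]=\frac1\mu\int_Q\Psi(x+z)\,M_r(\dd y,\dd z).
\end{equation}
For $x<0$ the right-hand side is $\lambda/\mu$ minus a term that vanishes as $x\to-\infty$. By Lemma~\ref{stationary} and the strong Markov property, the left-hand side is $\PP(\tau_{-x-S}>r)+\EE[\nu(S)]$. Letting $x\to-\infty$, and then taking $x=0$ in \eqref{nuS}, we get
\begin{equation}\label{mass}
1+\EE[\nu(S)]=\frac\lambda\mu,\qquad\int_Q\Psi(z)\,M_r(\dd y,\dd z)=\lambda-\mu=\frac{\EE[X_r^-]}r.
\end{equation}

We now compare $X$ and $X+S$ under $\PP_x$, with $\kappa_r$ always referring to $X$. Each long interval of $X+S$ lies inside one of $X$. So $X+S$ has no recovery time if $\kappa_r=\infty$, and otherwise it has none in $[0,\kappa_r]$. On $\{\kappa_r<\infty\}$ let $\sigma=\inf\{t\geq\kappa_r:X_t+S\geq0\}$. The only possible recovery time of $X+S$ in $[0,\sigma]$ is $\sigma$.

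Since $X_{\kappa_r}<0$ and $S$ is independent of $X$, Lemma~\ref{stationary} applies after time $\kappa_r$ with $a=-X_{\kappa_r}$. It shows that, given $\kappa_r<\infty$, the position $X_\sigma+S$ has the law of $S$. The strong Markov property at $\sigma$ then gives
\begin{equation}\label{coupling}
\EE[\nu(x+S)]\leq\PP_x(\kappa_r<\infty)\bigl(1+\EE[\nu(S)]\bigr).
\end{equation}
Combining \eqref{nuS}--\eqref{coupling} with the monotonicity of $\Psi$, we obtain
\begin{equation}\label{chain}
\PP_x(\kappa_r<\infty)\geq\frac1\lambda\int_Q\Psi(x+z)\,M_r(\dd y,\dd z)\geq\frac1\lambda\int_Q\Psi(x+y+z)\,M_r(\dd y,\dd z).
\end{equation}
By \eqref{sum} this proves \eqref{ineq}. Without positive jumps we have $S=0$ and $\sigma=d_1$, and $M_r$ is carried by $\{y=0\}$. All the inequalities are then equalities.

Suppose now that $X$ has positive jumps. The difference between the two integrals in \eqref{chain} is
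\[
\int_\RR M_r\{(y,z):z<c\leq y+z\}\ \PP(-\uX_\infty-x\in\dd c).
\]
As $X$ is not a subordinator, $-\uX_\infty$ exceeds any given number with positive probability. It is therefore enough to show that the integrand is positive for all large $c$.

Write $X=Y+C$, where $C$ is the compound Poisson process of the jumps that exceed some $\delta>0$, with $\delta$ so small that $C$ is non-trivial. The process $Y$, the jump sizes $J_1,J_2,\dots$ of $C$ and the jump times of $C$ are independent. Fix $b>0$ with $\PP(\overline Y_r<b)>0$, and let $c>b$. On $\{\overline Y_r<b\}$, let $j\geq1$ be the first index with $Y_r+J_1+\dots+J_j\geq c$, and put
\[
c'=\max(b,\ Y_r+J_1+\dots+J_{j-1})<c,\qquad\theta=(c-c')/3.
\]
Almost surely there is an $\eta\in(0,r)$ such that $|Y_s-Y_r|<\theta$ on $[r-\eta,r]$. Given $Y$ and the jump sizes, there is a positive probability that $C$ has exactly $j$ jumps in $[0,r]$, all in $(r-\eta,r)$. If this happens and $T$ is the time of the last one, then
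\[
X_r\geq c,\qquad X_s\leq c'+\theta\ \text{ for }s<T,\qquad|X_s-X_r|<\theta\ \text{ for }T\leq s\leq r.
\]
Every $a\in(c'+\theta,c-\theta)$ then satisfies $\tau_a=T$ and $\oX_r-X_r\leq\theta<a<\oX_r$. Moreover,
\[
X_r-O_a=a+X_r-X_T<c\leq X_r.
\]
By \eqref{defM}, $M_r\{z<c\leq y+z\}>0$, as required. \qed

\section{Examples}\label{examples}

The measure $M_r$ can be simulated directly from \eqref{defM}. It can also be found by Laplace inversion when the Wiener--Hopf factors are known. Indeed, let $e_q$ be an independent exponential time with rate $q$. The strong Markov property gives
\[
\EE\bigl[\ee^{-b(\oX_{e_q}-z)};\ \tau_z<e_q\bigr]=\EE\bigl[\ee^{-q\tau_z-bO_z};\ \tau_z<\infty\bigr]\,\EE\bigl[\ee^{-b\oX_{e_q}}\bigr].
\]
Integration against $\ee^{-az}\dd z$ yields the classical Pecherskii--Rogozin identity. By Lemma~\ref{kendall} it reads, for $q>0$ and distinct $a,b>0$,
\[
\int_0^\infty\ee^{-qr}\int_Q\ee^{-az-by}\,M_r(\dd y,\dd z)\,\dd r=\frac1{a-b}\biggl(1-\frac{\EE[\ee^{-a\oX_{e_q}}]}{\EE[\ee^{-b\oX_{e_q}}]}\biggr).
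\]
In the following three cases the formulas simplify further. We keep the notation $\mu=\EE[X_1]$.

\subsection{Spectrally negative processes}

Here $M_r(\dd y,\dd z)=\delta_0(\dd y)\frac zr\PP(X_r\in\dd z)$. If $\mu>0$, then \eqref{potS} with $S=0$ gives $u(-x)=\Psi(x)/\mu$. Thus \eqref{defW} is $(1-\Psi)/\mu$, which is the scale function. By \eqref{mass}, $\int W(z)\,\dd M_r=1$. Since \eqref{defD} stops at $n=1$,
\[
D(x)=\int_0^\infty W(x+z)\frac zr\,\PP(X_r\in\dd z),\qquad D(\infty)=\frac{\EE[X_r^+]}{\mu r},
\]
and we recover \eqref{lcp}.

For the finite horizon the mean may be arbitrary. Suppose that $X_s$ has a continuous density $p_s$, and that $\|p_s\|_\infty$ is integrable over bounded time intervals. This holds if $X$ has a Gaussian component, or a stable component of index greater than one. Put
\[
w_x(t)=\one_{\{t>r\}}\int_0^\infty p_{t-r}(-x-z)\frac zr\,\PP(X_r\in\dd z).
\]
By dominated convergence, $\Gamma(x;\dd s,\dd y)=w_x(r+s)\,\dd s\,\delta_0(\dd y)$. Theorem~\ref{finite} with $f=1$ gives
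\[
\PP_x(\kappa_r\geq t)=F(t,x)+\sum_{1\leq n<t/r}(-1)^n\bigl(w_x*w_0^{*(n-1)}*F(\cdot,0)\bigr)(t),
\]
where $*$ is convolution in time. This is a Parisian counterpart of Seal's formula for classical ruin. For standard Brownian motion and $r=1$ one finds $w_0(t)=\sqrt{t-1}/(2\pi t)$ for $t>1$; compare the recursion in \cite{dl}.

\subsection{Hyper-exponential gains and arbitrary claims}

Let $X$ satisfy the assumptions of Theorem~\ref{main}(ii). Suppose that its L\'evy measure on $(0,\infty)$ is $\sum_{k=1}^m\eta_k\rho_k$, where $\rho_k$ is the exponential law with rate $\alpha_k$. The negative jumps are unrestricted. Put $\rho_0=\delta_0$ and, for $z>0$,
\begin{align*}
\pi_k(\dd z)&=\eta_k\,\EE\bigl[\ee^{-\alpha_k(z-X_r)};\ \oX_r<z\bigr]\,\dd z,\qquad1\leq k\leq m,\\
\pi_0(\dd z)&=\frac zr\,\PP(X_r\in\dd z)-\sum_{k=1}^m(\rho_k*\pi_k)(\dd z).
\end{align*}
Then $M_r=\sum_{k=0}^m\rho_k\otimes\pi_k$. On $\{y>0\}$ this follows for almost every $r$ from \eqref{kendalleq} and the compensation formula, and then for every $r$ because both sides are vaguely continuous in $r$. The part on $\{y=0\}$ is determined by \eqref{sum}.

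In \eqref{defD}, the variable $y_i$ occurs only in row $i$, and $z_j$ only in column $j$. By multilinearity, the $n$th term is the sum of the principal minors of order $n$ of the matrix
\[
A_{jk}(x)=\iint\bigl(W(x+z)-W(y+z)\bigr)\,\rho_j(\dd y)\,\pi_k(\dd z),\qquad0\leq j,k\leq m.
\]
The series therefore stops at $n=m+1$, and
\[
\PP_x(\kappa_r<\infty)=1-\frac{\det(I+A(x))}{\det(I+A(\infty))},\qquad x\in\RR.
\]

\subsection{Arbitrary gains and exponential claims, or no claims}

Let $0<\mu<\infty$, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $X$ is a subordinator minus an independent compound Poisson process whose jumps are exponential with rate $\alpha$.
\item[(b)] $X$ has no negative jumps and is not monotone. This includes the dual risk model studied in \cite{ysl}.
\end{enumerate}
There is a $\gamma>0$ with $\EE[\ee^{-\gamma X_1}]=1$, and $\gamma<\alpha$ in case (a). Under the Esscher transform with density $\ee^{-\gamma X_t}$, the process has mean $-\widetilde\mu$, where $\widetilde\mu=-\EE[X_r\ee^{-\gamma X_r}]/r>0$. Under this measure, the undershoot at first passage below any level $-a\leq0$ is exponential with rate $\alpha-\gamma$ in case (a), and zero in case (b). The transformed potential measure is therefore translation invariant on $(-\infty,0)$, and by the renewal theorem its density there is $1/\widetilde\mu$. Changing the measure back gives
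\[
\Psi(x)=\beta\ee^{-\gamma x}\quad(x\geq0),\qquad U(\dd v)=\widetilde\mu^{-1}\ee^{\gamma v}\,\dd v\quad(v<0),
\]
where $\beta=1-\gamma/\alpha$ in case (a) and $\beta=1$ in case (b).

By \eqref{defG}, the equation $h+Gh=1$ now says that $1-h(x)=c\,\ee^{-\gamma x}$ for $x\geq0$, where
\[
\widetilde\mu\,c=\int_Q\ee^{-\gamma z}(1-c\,\ee^{-\gamma y})\,M_r(\dd y,\dd z)=\frac{\EE[X_r^-]}{\beta r}-\frac cr\,\EE[X_r^+\ee^{-\gamma X_r}].
\]
The second equality uses \eqref{mass} and \eqref{sum}. Solving for $c$, we arrive at
\[
\PP_x(\kappa_r<\infty)=\frac{\ee^{-\gamma x}}\beta\,\frac{\EE[X_r^-]}{\EE[X_r^-\,\ee^{-\gamma X_r}]},\qquad x\geq0.
\]
As in \eqref{lcp}, the delay enters only through the law of $X_r$, although the positive jumps are now arbitrary.

\end{document}
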